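\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remarque}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\title[Envelopes of positive self-similar Markov processes]{Exact integral tests for the envelopes of positive self-similar Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the upper and lower functions, at $0$ and at $+\infty$, of every positive self-similar Markov process that leaves $0$ and never returns. The answer consists of four explicit integral tests. They are necessary and sufficient, allow jumps of both signs, and require no regular variation. The proofs rest on estimates for exponential functionals of L\'evy processes.
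\end{abstract}

\section{Introduction}

Let $\xi$ be a real L\'evy process with L\'evy measure $\Pi$. We assume that it is not killed, not lattice, and not a pure drift. We put
\[ \tau_a^+ := \inf\{r\ge 0,\ \xi_r>a\},\qquad \tau_a^- := \inf\{r\ge 0,\ \xi_r<a\},\qquad \tau:=\tau_1^+, \]
and our only other assumption is
\begin{equation}\label{hyp}
\tau<+\infty \ \text{ almost surely} \qquad\text{and}\qquad E[\xi_\tau]<+\infty .
\end{equation}
This means that the ascending ladder height process of $\xi$ has a finite mean. It holds when $0<E[\xi_1]<+\infty$, and also for some oscillating processes, such as the centered ones with finite variance.

The positive self-similar Markov process $X$ associated with $\xi$ by Lamperti \cite{La} is defined, under its law $\PP_x$ starting from $x>0$, by
\[ X\Big(x\int_0^r e^{\xi_v}dv\Big)=xe^{\xi_r}. \]
Its index is $1$, and the other indices are obtained by taking powers of $X$. Under \eqref{hyp}, $\PP_x$ converges weakly, as $x$ goes to $0$, to the law $\PP_0$ of a process that leaves $0$ and never returns. Among the processes that avoid $0$, condition \eqref{hyp} is also necessary for this convergence, see \cite{BY,CC,CKPR}. We always consider $X$ under $\PP_0$.

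We are concerned with the envelopes of $X$. For a non-decreasing function $h:[0,+\infty[\,\to\,]0,+\infty[$, define
\[ \mathcal A_h^+ := \big\{X_t>t\,h(|\log t|)\ \text{ i.o.}\big\},\qquad \mathcal A_h^- := \big\{X_t<t/h(|\log t|)\ \text{ i.o.}\big\}. \]
Here ``i.o.'' means either along a sequence of times tending to $0$, or along a sequence tending to $+\infty$. Every statement below holds with both meanings. The problem is to decide for which $h$ these events occur.

For particular processes the answer is classical. For Bessel processes it is given by the Kolmogorov--Erd\H os test \cite{Er} and by the tests of Dvoretzky, Erd\H os \cite{DE} and Spitzer \cite{Sp}. Takeuchi \cite{Ta} and Breiman \cite{Br} treated stable examples. Motoo \cite{Mo} showed that such tests for diffusions follow from cutting a recurrent process into independent cycles. For increasing $X$, Rivero \cite{Ri} proved a law of the iterated logarithm under regular variation. The most general results that we know are those of Chaumont, Pardo \cite{CP} for the lower envelope and of Pardo \cite{Pa} for the upper one (see also \cite{KP,Wa}). They give one sufficient condition for probability $0$ and another for probability $1$, in terms of tails of exponential functionals and up to factors $1\pm\epsilon$ in front of $h$. The two conditions match when the relevant tail is regularly varying. When its logarithm is regularly varying, they yield a law of the iterated logarithm, but not the class of all upper or lower functions.

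In the absence of positive jumps, the functional that appears in \cite{Pa} is $I(\xi^\uparrow):=\int_0^{+\infty}e^{-\xi^\uparrow_r}dr$, where $\xi^\uparrow$ is $\xi$ conditioned to stay positive. V\'echambre \cite{Ve} studied this functional and suggested using its left tail to describe the almost sure behavior of $X$. That question is our starting point, and we answer it with no restriction on the sign of the jumps. Two tools of \cite{Ve} carry over to the general case: the expansion of the functional as a random series, and the proof of exponential moments by Kac's formula. The main additional work is to estimate, up to constants, how often $X_t/t$ reaches a distant level. In general this frequency is not comparable with a tail of $X_1$.

We write $P_z$ for the law of $\xi$ starting from $z$, and $P=P_0$. The letters $c,C$ denote positive constants whose values may change. We write $a\asymp b$ when $cb\le a\le Cb$.

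\subsection{Results}

Two cases are expressed by a power series. If $\xi$ has no positive jumps, let $\Psi(\lambda):=\log E[e^{\lambda\xi_1}]$ and
\begin{equation}\label{S1}
\chi(\lambda):=\frac{\Psi(\lambda)}{\lambda},\qquad S(u):=\sum_{n\ge1}\frac{u^n}{n\,\chi(1)\cdots\chi(n)} .
\end{equation}
If $\xi$ is a subordinator, let $\phi(\lambda):=-\log E[e^{-\lambda\xi_1}]$ and
\begin{equation}\label{S2}
\chi(\lambda):=\frac{\lambda}{\phi(\lambda)},\qquad S(u):=\sum_{n\ge1}\frac{u^n}{n\,\chi(1)\cdots\chi(n-1)} .
\end{equation}
These two cases exclude each other. In both, $\chi(\lambda)$ is non-decreasing and $\chi(\lambda)/\lambda$ is non-increasing. The series converges exactly for $u<\chi(\infty)$, and we set $1/S(u):=0$ otherwise.

Our first result describes the upper envelope.

\begin{theo}\label{upper}
Define $\Lambda^+$ as follows.
\begin{itemize}
\item[(i)] If $\xi$ has positive jumps, $\Lambda^+(u):=u\,\PP_0(u<X_1\le u+1)$. In this case we assume that $h$ tends to $+\infty$.
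\item[(ii)] If $\xi$ has no positive jumps, $\Lambda^+(u):=1/S(u)$, with $S$ as in \eqref{S1}.
\end{itemize}
Then $\PP_0(\mathcal A_h^+)$ equals $0$ or $1$ according as $\int^{+\infty}\Lambda^+(h(s))\,ds$ converges or diverges.
\end{theo}

For the lower envelope we need the two-sided exit probability
\[ \pi(x):=P(\tau^-_{-x}<\tau^+_1),\qquad x\in\mathbb R . \]

\begin{theo}\label{lower}
Define $\Lambda^-$ as follows.
\begin{itemize}
\item[(i)] If $\xi$ is not a subordinator, $\Lambda^-(u):=\pi(\log u)$.
\item[(ii)] If $\xi$ is a subordinator, $\Lambda^-(u):=1/S(u)$, with $S$ as in \eqref{S2}.
\end{itemize}
Then $\PP_0(\mathcal A_h^-)$ equals $0$ or $1$ according as $\int^{+\infty}\Lambda^-(h(s))\,ds$ converges or diverges.
\end{theo}

The parts (i) are the main contribution. The parts (ii) combine Motoo's method with power series martingales of the kind introduced by Patie \cite{Pat08,Pat09}. We have not seen them stated before.

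\begin{remarque}
Both parts of Theorem \ref{upper} can be read on exponential functionals. If $E[\xi_1]>0$ and $I:=\int_0^{+\infty}e^{-\xi_r}dr$, the entrance law of \cite{BY} gives
\[ u\,\PP_0(u<X_1\le u+1)\asymp u^2\,P\big(\tfrac1{u+1}\le I<\tfrac1u\big),\qquad u\ge1 . \]
So (i) involves a local average of the density of $I$ near $0$. In case (ii), $I(\xi^\uparrow)$ has the law of the passage time of $X$ at $1$ (see \cite{Pa}). By \cite{Pat09}, its Laplace transform is the inverse of $\sum_{n\ge0}\lambda^n/\Psi(1)\cdots\Psi(n)$. Hence
\[ S(u)=\int_0^{+\infty}\Big(\frac1{E[e^{-uzI(\xi^\uparrow)}]}-1\Big)e^{-z}\,\frac{dz}z . \]
\end{remarque}

The tests remove the assumption of regular variation from the laws of the iterated logarithm of \cite{Ri,Pa}.

\begin{cor}\label{lil}
In the cases \eqref{S1} and \eqref{S2}, assume that $\chi(\infty)=+\infty$ and put $F(u):=\int_0^{+\infty}\log^+(u/\chi(\lambda))\,d\lambda$. Almost surely, as $t$ goes to $0$ or to $+\infty$,
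\begin{align*}
\limsup\frac{X_t}{t\,F^{-1}(\log|\log t|)}&=1 \quad\text{if $\xi$ has no positive jumps,}\\
\liminf\frac{X_t\,F^{-1}(\log|\log t|)}{t}&=1 \quad\text{if $\xi$ is a subordinator.}
\end{align*}
\end{cor}

Since $F$ grows at least linearly, $X_t=O(t\log|\log t|)$ when there are no positive jumps. Positive jumps, however small and rare, change the scale.

\begin{cor}\label{jumps}
Assume that $\xi$ has positive jumps, and let $J\in\,]0,+\infty]$ be the supremum of the support of $\Pi$. Almost surely, as $t$ goes to $0$ or to $+\infty$,
\[ \limsup\frac{\log(X_t/t)}{\sqrt{\log|\log t|}}=\sqrt{2J}. \]
\end{cor}

This is the pathwise counterpart of the tails $e^{-c(\log x)^2}$ found in Theorem 1.16 of \cite{Ve}. On the lower side, an exact normalization can exist only for increasing processes.

\begin{cor}\label{zeroinf}
If $\xi$ is not a subordinator then, for every $h$, $\liminf X_t\,h(|\log t|)/t$ is almost surely $0$ or almost surely $+\infty$.
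\end{cor}

We do not treat processes that reach $0$, nor the large time behavior when \eqref{hyp} fails.

Section \ref{prelim} contains moment estimates and a construction of $\PP_0$ from independent cycles. Theorem \ref{lower}(i) is proved in Section \ref{seclower}, the parts (ii) in Section \ref{secone}, and Theorem \ref{upper}(i) in Section \ref{secjumps}.

\subsection{The examples of Bessel and stable processes}

For a squared Bessel process of dimension $\delta\ge2$ we have $\Psi(\lambda)=2\lambda(\lambda+\nu)$ with $\nu=\delta/2-1$. Then $1/S(u)\asymp u^{\delta/2}e^{-u/2}$ for large $u$, which gives the Kolmogorov--Erd\H os test. Moreover $\pi(\log u)\asymp u^{-\nu}$ if $\delta>2$ and $\pi(\log u)\asymp1/\log u$ if $\delta=2$. These are the tests of Dvoretzky--Erd\H os and of Spitzer.

Now let $V$ be a L\'evy process with no positive jumps and Laplace exponent $\lambda^\alpha$, where $1<\alpha\le2$. For $X=(V^\uparrow)^\alpha$ we have $\Psi(\lambda)=\Gamma(\alpha\lambda+\alpha)/\Gamma(\alpha\lambda)$, see \cite{KP}. Stirling's formula and Laplace's method give
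\[ S(w^\alpha)=\sum_{n\ge1}\frac{\Gamma(\alpha)\Gamma(n)}{\Gamma(\alpha n+\alpha)}\,w^{\alpha n}\asymp m^{\frac12-\alpha}e^{(\alpha-1)m},\qquad m:=(w/\alpha)^{\frac\alpha{\alpha-1}}, \]
for large $w$. For a non-decreasing function $w$, we therefore have $V^\uparrow_t>t^{1/\alpha}w(|\log t|)$ i.o. if and only if $\int^{+\infty}m(s)^{\alpha-1/2}e^{-(\alpha-1)m(s)}ds=+\infty$.

\section{Preliminary results}\label{prelim}

\subsection{Exponential functionals up to a first passage time}

Let
\[ B:=\int_0^\tau e^{\xi_r}dr,\qquad D:=-\inf_{[0,\tau[}\xi,\qquad\text{so that}\quad \pi(x)=P(D>x). \]
If $\xi$ is not a subordinator then $\pi(1)>0$. The Markov property at $\tau^-_{-x}$ gives $\pi(x+1)\ge\pi(1)\pi(x)$ for $x\ge0$, and this is trivially true for $x<0$. With $\beta:=-\log\pi(1)$ we get
\begin{equation}\label{doubling}
\forall x\in\mathbb R,\ \forall j\ge0,\qquad \pi(x-j)\le e^{\beta(j+1)}\pi(x).
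\end{equation}

\begin{lemme}\label{green}
For all $z\le1$ and all integers $j\ge1$, $E_z\int_0^\tau\ind_{\{\xi_r\ge1-j\}}dr\le Cj^2$.
\end{lemme}

\begin{proof}
By the Markov property we can assume that $z\in[1-j,1]$. Let $\mathbf e$ be an independent exponential time with parameter $p$, and let $\overline\xi$ be the running supremum. Under $P$, the variables $\overline\xi_{\mathbf e}$ and $\overline\xi_{\mathbf e}-\xi_{\mathbf e}$ are independent, and the second has the law of $-\inf_{[0,\mathbf e]}\xi$ (Theorem VI.5 in \cite{Be}). The Markov property at first passage times shows that both distribution functions are subadditive. Hence
\begin{align*}
E_z\int_0^\tau e^{-pr}\ind_{\{\xi_r\ge1-j\}}dr&\le\frac1p\,P(\overline\xi_{\mathbf e}\le j)\,P(\overline\xi_{\mathbf e}-\xi_{\mathbf e}\le j)\\
&\le\frac{j^2}p\,P(\overline\xi_{\mathbf e}\le1,\ \overline\xi_{\mathbf e}-\xi_{\mathbf e}\le1)\le j^2E\int_0^\tau\ind_{\{\xi_r\ge-1\}}dr .
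\end{align*}
Choose $T$ with $P(\overline\xi_T>2)\ge1/2$. From any point of $[-1,1]$, $\tau$ occurs within time $T$ with probability at least $1/2$. The last expectation is thus at most $2T$, and we let $p$ go to $0$.
\end{proof}

The next proposition extends the exponential moments in Theorem 1.1 of \cite{Ve}. It allows jumps of both signs and is uniform over a family of conditionings. As in \cite{Ve}, we use Kac's moment formula \cite{FP}.

\begin{prop}\label{moments}
For all $n\ge1$, $E[B^n]\le n!\,C^n$. If $\xi$ is not a subordinator, then also $E[B^n\,|\,D>x]\le n!\,C^n$ for all $x\in\mathbb R$, with $C$ independent of $x$ and $n$.
\end{prop}

\begin{proof}
Let $f$ be either the constant $1$ or, if $\xi$ is not a subordinator, the function $f(z):=P_z(\tau^-_{-x}<\tau^+_2)$. In both cases $f$ is non-increasing, and $E_z[f(\xi_\sigma);\sigma<\tau]\le f(z)$ for every stopping time $\sigma$. Moreover $f(z-1)\le Cf(z)$ for $z\le1$. Indeed, with probability $\pi(1)$ the process falls by more than $1$ before it rises by more than $1$.

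For an integer $j\ge0$, let $\sigma_j$ be the entrance time in $[-j,1-j]$. On this interval $f\le Cf(\xi_{\sigma_j})$. Lemma \ref{green} gives, for $z\le1$,
\begin{equation}\label{khas}
E_z\int_0^\tau e^{\xi_r}f(\xi_r)\,dr\le C\sum_{j\ge0}e^{-j}(j+1)^2E_z[f(\xi_{\sigma_j});\sigma_j<\tau]\le Cf(z).
\end{equation}
We write $B^n/n!$ as an integral over $r_1<\dots<r_n$ and apply \eqref{khas} $n$ times with $f=1$. This gives $E_z[B^n]\le n!\,C^n$ for all $z\le1$.

Now let $\sigma:=\tau^-_{-x}$. On $\{\sigma<\tau\}$, write $B=B'+B''$ by cutting the integral at $\sigma$. The Markov property at $\sigma$ gives $E[(B'')^n;\sigma<\tau]\le n!\,C^n\pi(x)$. Since $P_z(\sigma<\tau)\le f(z)$ for the second choice of $f$, the Markov property at $r_n$ and \eqref{khas} give
\[ E[(B')^n;\sigma<\tau]\le n!\,E\int_{r_1<\dots<r_n<\tau}e^{\xi_{r_1}}\cdots e^{\xi_{r_n}}f(\xi_{r_n})\,dr_1\cdots dr_n\le n!\,C^nf(0). \]
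Finally $f(0)=P_{-1}(\tau^-_{-x-1}<\tau)\le\pi(x+1)/\pi(1)\le\pi(x)/\pi(1)$, by the Markov property at $\tau^-_{-1}$.
\end{proof}

\subsection{Construction of $\PP_0$ from independent cycles}

We call \emph{cycle time} a stopping time $\theta$ of $\xi$ such that, with $\Delta:=\xi_\theta$,
\[ 0<\theta<+\infty,\qquad \Delta>0,\qquad E[\Delta]<+\infty,\qquad E\Big[\log^+\int_0^\theta e^{\xi_r}dr\Big]<+\infty . \]
By \eqref{hyp} and Proposition \ref{moments}, $\tau$ is a cycle time.

Given a cycle time, we glue together independent copies of $(\xi_r)_{0\le r\le\theta}$, indexed by $k\in\mathbb Z$. We obtain a process $(\xi_r)_{r\in\mathbb R}$ with $\xi_0=0$, whose restriction to $[0,+\infty[$ is our L\'evy process. The $k$-th cycle is the interval $[\theta_k,\theta_{k+1}[$, with $\theta_0=0$. We denote by $\Delta_k$ and $B_k$ the values of $\xi_\theta$ and $\int_0^\theta e^{\xi_r}dr$ for the $k$-th copy. Define
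\[ A_r:=\int_{-\infty}^re^{\xi_v}dv,\qquad Y_r:=A_re^{-\xi_r},\qquad X^*(A_r):=e^{\xi_r}. \]
Thus $Y_r=t/X^*(t)$ at time $t=A_r$, and $d\log A_r=dr/Y_r$. The series
\begin{equation}\label{series}
Y_0=A_0=\sum_{k\ge1}e^{-(\Delta_{-1}+\dots+\Delta_{-k})}B_{-k}
\end{equation}
converges almost surely. When $\theta=\tau$ and there are no positive jumps, it is the series of Proposition 3.2 in \cite{Ve}. For a related two-sided construction, see Bertoin, Savov \cite{BS}.

The variable $Y_0$ is independent of $(\xi_r)_{r\ge0}$, and
\begin{equation}\label{flow}
\forall r\ge0,\qquad Y_r=e^{-\xi_r}\Big(Y_0+\int_0^re^{\xi_v}dv\Big).
\end{equation}
So $Y$ is a strong Markov process, increasing with respect to its starting point. Its restrictions to the successive cycles form a stationary ergodic sequence.

The increments of $\log A_{\theta_k}=\xi_{\theta_k}+\log Y_{\theta_k}$ are positive, stationary and ergodic, so their averages converge almost surely. The limit in probability is $E[\Delta]$. Therefore
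\begin{equation}\label{clock}
\log A_{\theta_k}\sim k\,E[\Delta]\qquad\text{almost surely, as }k\to\pm\infty .
\end{equation}

\begin{lemme}\label{palm}
Put $X^{(v)}:=e^{-v}X^*(e^v\,\cdot)$. For every bounded measurable functional $\Phi$ and function $f$,
\begin{align}
\EE_0[\Phi(X)]&=\frac1{E[\Delta]}\,E\int_0^{\Delta_0}\Phi(X^{(v)})\,dv,\label{palm1}\\
\EE_0[f(X_1)]&=\frac1{E[\Delta]}\,E\int_0^{\theta_1}f(1/Y_r)\,\frac{dr}{Y_r}.\label{palm2}
\end{align}
\end{lemme}

\begin{proof}
The integrals of $\Phi(X^{(v)})$ over $[\xi_{\theta_k},\xi_{\theta_{k+1}}]$ form a stationary ergodic sequence. Hence $L^{-1}\int_0^L\Phi(X^{(v)})dv$ converges almost surely, as $L\to+\infty$, to the right hand side of \eqref{palm1}.

Take $\Phi(X)=\exp(-\int\gamma(t,X_t)dt)$, where $\gamma\ge0$ is continuous with compact support in $]0,+\infty[^2$. These functionals characterize the law of $X$. The process $X^{(v)}(e^{-v}A_0+\cdot)$ has law $\PP_{e^{-v}}$, and the shift by $e^{-v}A_0$ changes $\Phi$ by $o(1)$ as $v\to+\infty$. So $E[\Phi(X^{(v)})]$ converges to $\EE_0[\Phi(X)]$, which proves \eqref{palm1}.

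Now take $\Phi(X)=f(X_1)$ in the ergodic average and change variables by $v=\log A_r$. By \eqref{clock}, the limit is also the right hand side of \eqref{palm2}.
\end{proof}

\subsection{Reduction to a test on cycles}

Let $M_k^+$ and $M_k^-$ be the suprema of $1/Y$ and of $Y$ over the $k$-th cycle. We say that a non-increasing function $q:\,]0,+\infty[\,\to[0,1]$ is a \emph{test function} for $(M_k)$ if the following holds. For every positive non-decreasing sequence $(u_k)_{k\ge1}$, each of the events $\{M_k>u_k\text{ i.o.}\}$ and $\{M_{-k}>u_k\text{ i.o.}\}$ has probability $0$ or $1$ according as $\sum q(u_k)$ converges or diverges.

\begin{lemme}\label{reduction}
Assume that, for some cycle time, $q$ is a test function for $(M_k^\pm)$. Then $\PP_0(\mathcal A_h^\pm)$ equals $0$ or $1$ according as $\int^{+\infty}q(h(s))\,ds$ converges or diverges.
\end{lemme}

\begin{proof}
Let $a:=E[\Delta]/2$ and $b:=2E[\Delta]$. By \eqref{clock}, almost surely, for every $v$ and all large $|k|$, the times $t$ in the $k$-th cycle of $X^{(v)}$ satisfy $a|k|\le|\log t|\le b|k|$. If the integral converges, so does $\sum q(h(ak))$, and then $M^\pm_k\le h(a|k|)$ for large $|k|$. If it diverges, so does $\sum q(h(bk))$, and then $M^\pm_k>h(b|k|)$ infinitely often in both directions. This proves the claim for all the $X^{(v)}$ simultaneously, and we conclude by \eqref{palm1}.
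\end{proof}

\section{The lower envelope of a non-monotone process}\label{seclower}

\begin{proof}[Proof of Theorem \ref{lower}(i) and Corollary \ref{zeroinf}]
We take $\theta=\tau$ and show that $u\mapsto\pi(\log u)$ is a test function for $(M_k^-)$. Let $D_k$ be the value of $D$ for the $k$-th cycle.

Since $\Delta_k\ge1$, \eqref{series} and Proposition \ref{moments} show that $Y_0$ has moments of all orders. It is independent of $(B_0,D_0)$. Fix an integer $n\ge\beta+1$. By Proposition \ref{moments}, $E[(1+Y_0+B_0)^n\,|\,D_0>x]$ is bounded uniformly in $x$. By \eqref{flow}, $M_0^-\le e^{D_0}(Y_0+B_0)$. Markov's inequality and \eqref{doubling} give
\begin{align*}
P(M_0^->u)&\le\sum_{j\ge0}P\big(D_0>\log u-j-1,\ 1+Y_0+B_0\ge e^j\big)\\
&\le C\sum_{j\ge0}e^{-nj}\pi(\log u-j-1)\le C\pi(\log u).
\end{align*}
The convergent case follows from stationarity and the Borel--Cantelli lemma.

For the divergent case, note that $M_k^-\ge e^{D_k}Y_{\theta_k}\ge e^{D_k}e^{-\Delta_{k-1}}B_{k-1}$. Choose $a\in\,]0,1[$ with $P(e^{-\Delta_0}B_0>a)>0$. The events
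\[ \big\{e^{-\Delta_{k-1}}B_{k-1}>a,\ D_k>\log(u_{|k|}/a)\big\},\qquad k\text{ even},\ k\ne0, \]
are independent, and each one implies $M_k^->u_{|k|}$. By \eqref{doubling} their probabilities are at least $c\,\pi(\log u_{|k|})$. By monotonicity the series still diverges along even indices, so the second Borel--Cantelli lemma applies. The theorem now follows from Lemma \ref{reduction}.

By \eqref{doubling}, multiplying $h$ by a constant does not change the nature of the integral. This proves the corollary.
\end{proof}

\section{The two one-sided cases}\label{secone}

\subsection{Proof of Theorems \ref{upper}(ii) and \ref{lower}(ii)}

If $\xi$ has no positive jumps, we put $N:=1/Y$ and use the clock $\ell_r:=\log(A_r/A_0)$. If $\xi$ is a subordinator, we put $N:=Y$ and use the clock $\ell_r:=r$. In both cases $N$ has no positive jumps. We write $M_k$ for its supremum over the $k$-th cycle.

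Let $d:=\chi(\infty)$. If $d$ is finite, then $dr-\xi_r$ is non-decreasing in the first case, and $\xi_r-r/d$ is non-decreasing in the second. Since $Y_r=\int_{-\infty}^re^{\xi_v-\xi_r}dv$, we get $N\le d$. Also, $S(u)$ tends to $+\infty$ as $u$ increases to $d$, because $\chi\le d$.

\medskip\noindent\emph{Step 1: regeneration.} The variable $X_1$ is not constant, since $\xi$ is not a pure drift. Consider first the cycles given by $\tau$. By \eqref{palm2}, there are $0<u_1<u_0<d$ such that $N$ goes below $u_1$ during a cycle with positive probability, and above $u_0$ with positive probability.

Start $N$ from $u_0$, and let $\theta$ be the first time that it exceeds $u_0$ after having been below $u_1$. Then $N_\theta=u_0$. Writing $z$ for the corresponding starting value of $Y$, this means
\begin{equation}\label{fixed}
z+\int_0^\theta e^{\xi_r}dr=ze^{\Delta},\qquad\text{that is,}\qquad\Delta=\log(A_\theta/A_0)>0 .
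\end{equation}

Let us check that $\theta$ is a cycle time. In the process built from $\tau$, the ergodic theorem shows that $N$ completes at least $ck$ upcrossings of $[u_1,u_0]$ during the first $k$ cycles, for large $k$. By \eqref{clock}, $\log A$ is $O(i)$ at the end of the $i$-th upcrossing. Its increments between the ends of consecutive upcrossings are independent copies of $\Delta$. Hence $\theta<+\infty$ and $E[\Delta]<+\infty$. The logarithmic moment follows from \eqref{fixed}. Moreover $E[\ell_\theta]<+\infty$, since $\ell_\theta=\Delta$ in the first case and $E[\theta]=E[\Delta]/E[\xi_1]$ in the second.

From now on we use the cycles given by $\theta$. By \eqref{fixed} the series \eqref{series} telescopes, so $N_{\theta_k}=u_0$ for all $k$. The $M_k$ are therefore \textit{iid}, and $q(u):=P(M_0>u)$ is a test function for them.

\medskip\noindent\emph{Step 2: mean passage times.} Let $u_0<u<d$, and let $T$ be the first time that $N$ exceeds $u$. We claim that
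\begin{equation}\label{meanpassage}
E[\ell_T]=S(u)-S(u_0).
\end{equation}
Write $S(u)=\sum c_nu^n$. In the first case $N_r^n=e^{n\xi_r}A_r^{-n}$, so
\[ N_r^n-\int_0^r\big(\Psi(n)N_v^n-nN_v^{n+1}\big)dv \]
is a martingale when stopped at $T$. We have $c_1\Psi(1)=1$ and $c_{n+1}\Psi(n+1)=nc_n$. The combination of the integrands with weights $c_1,\dots,c_m$ is thus $N-mc_mN^{m+1}$.

In the second case $N_r^n=e^{-n\xi_r}A_r^n$, and the integrand is $nN^{n-1}-\phi(n)N^n$. Now $c_1=1$ and $(n+1)c_{n+1}=\phi(n)c_n$, so the combination is $1-\phi(m)c_mN^m$.

In both cases the last term tends to $0$ as $m\to+\infty$, uniformly for $N\le u$. The remaining term is $d\ell_r/dr$. So $E[S(N_{r\wedge T})]-S(u_0)=E[\ell_{r\wedge T}]$. Since $\ell_r$ tends to $+\infty$, $T$ is finite. As $N_T=u$, we obtain \eqref{meanpassage} by letting $r$ go to $+\infty$.

\medskip\noindent\emph{Step 3: conclusion.} The time $T$ lies in the first cycle $k\ge0$ such that $M_k>u$. Wald's identity and \eqref{meanpassage} give
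\[ \frac{E[\ell_\theta;\,M_0\le u]}{q(u)}\le S(u)-S(u_0)\le\frac{E[\ell_\theta]}{q(u)} . \]
Hence, as $u$ increases to $d$, $q(u)$ tends to $0$ and $q(u)\sim E[\ell_\theta]/S(u)$. Both $q$ and $1/S$ are positive below $d$ and vanish from $d$ on. So $q\asymp1/S$ on $[h(0),+\infty[$, and Lemma \ref{reduction} completes the proof. \qed

\subsection{Proof of Corollary \ref{lil}}

For $b>1$ we have $\chi(b\lambda)\le b\chi(\lambda)$, so a change of variable gives
\begin{equation}\label{super}
F(bu)\ge bF(u).
\end{equation}
In particular $F(u)\ge cu$ for large $u$. Let
\[ Q(u):=\max_{n\ge0}\frac{u^n}{\chi(1)\cdots\chi(n)}=\exp\sum_{k\ge1}\log^+\frac u{\chi(k)} . \]
We compare the sum with an integral, using $\chi(\lambda)\ge\lambda\chi(1)$ on $[0,1]$. This gives $c\,e^{F(u)}/u\le Q(u)\le e^{F(u)}$ for large $u$.

Fix $b>1$. Bounding the series by a geometric one gives $S(u)\le Cu\,Q(bu)$. Keeping a single term gives $S(bu)\ge c\,Q(u)$. Here the constants depend on $b$. By \eqref{super}, the powers of $u$ can be absorbed by changing $b$. So, for every $b>1$ and all large $u$,
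\[ F(u/b)\le\log S(u)\le F(bu). \]
If $h(s)=b^2F^{-1}(\log s)$ for large $s$, then $S(h(s))\ge s^b$ and the integral converges. If $h(s)=F^{-1}(\log s)/b$, then $S(h(s))\le s$ and it diverges. We let $b$ decrease to $1$. \qed

\section{The upper envelope in the presence of positive jumps}\label{secjumps}

In this section $\xi$ has positive jumps. When $Y$ is small, it increases at nearly unit speed. The frequency of its visits below $y$ is then bounded from above and from below by the masses that $1/X_1$ gives to two short intervals, one on each side of $y$. The tail of $X_1$ can decay faster than any power, so we first have to prove that these two masses are comparable.

\subsection{Local regularity of the law of $X_1$}

Let $\phi_+$ and $\phi_-$ be the Wiener--Hopf factors of $\xi$. Thus $\phi_+$ is the Laplace exponent of the ascending ladder height process $H$. Let $d_+$ be the drift of $H$, and $\overline\mu$ the tail of its L\'evy measure. By \eqref{hyp}, $\overline\mu$ is integrable. By Vigon's inverse equation (see Chapter 5 of \cite{Do}), $\overline\mu$ is positive on $]0,J[$ and vanishes beyond $J$, where $J$ is as in Corollary \ref{jumps}. Put $I_+:=\int_0^{+\infty}e^{-H_r}dr$. We use two known results.

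The first is the factorization of the entrance law, due to Patie, Savov (Section 2 of \cite{PS}, where it is written in terms of Mellin transforms). It states that $X_1$ has the law of a product $RZ$ of independent positive variables, with
\begin{equation}\label{facto}
E[f(Z)]=\frac{E[I_+^{-1}f(1/I_+)]}{\phi_+'(0+)},\qquad E[R^n]=\phi_-(1)\cdots\phi_-(n).
\end{equation}
Since $\phi_-(k)\le k\phi_-(1)$, we have $P(R>w)\le Ce^{-cw}$.

The second (see \cite{CPY} and Theorem 2.3 of \cite{PRS}) is that $I_+$ has a density $k_+$ which satisfies, for almost every $y<1/d_+$,
\[ (1-d_+y)k_+(y)=\int_y^{+\infty}\overline\mu(\log(z/y))\,k_+(z)\,dz . \]
Let $g$ be the density of $-\log I_+$, and put $w(x):=1/(e^x-d_+)$. The equation becomes
\begin{equation}\label{eqG}
g(x)=w(x)G(x)\ \text{ for almost every }x>\log d_+,\qquad G(x):=\int_{-\infty}^x\overline\mu(x-v)g(v)\,dv .
\end{equation}
Since $G$ is integrable, we can fix $x_0\geq1$ such that $e^{x_0}\ge2d_+$, $w(x_0)\|\overline\mu\|_1\le1/2$ and $G(x_0)<+\infty$. By \eqref{facto}, the density of $\log Z$ is $e^xg(x)/\phi_+'(0+)$. It is comparable with $G$ on $[x_0,+\infty[$.

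\begin{lemme}\label{lemG}
The function $G$ is finite and positive on $[x_0,+\infty[$, and:
\begin{itemize}
\item[(a)] $G(x')\le2G(x)$ for $x_0\le x\le x'$;
\item[(b)] $-x^{-2}\log G(x)$ converges to $1/(2J)$ as $x\to+\infty$;
\item[(c)] $G(x+\epsilon)\ge c\,G(x)$ for all large $x$ and $0\le\epsilon\le x^{-3}$.
\end{itemize}
\end{lemme}

\begin{proof}
For $x_0\le a<x$, \eqref{eqG} gives $G(x)=G_a(x)+K_aG(x)$, where
\[ G_a(x):=\int_{-\infty}^a\overline\mu(x-v)g(v)\,dv\le G(a),\qquad K_af(x):=\int_a^x\overline\mu(x-v)w(v)f(v)\,dv . \]
The operator $K_a$ is positive, and its norm is at most $1/2$ on both $L^1$ and $L^\infty$ of $]a,+\infty[$. Therefore, when $G(a)$ is finite,
\begin{equation}\label{neumann}
G=\sum_{n\ge0}K_a^nG_a\quad\text{on }]a,+\infty[,\qquad\text{with}\qquad K_a^nG_a\le2^{-n}G(a).
\end{equation}
Taking $a=x_0$ shows that $G$ is finite, and then (a) follows. Since $H$ has jumps, $P(I_+<y)>0$ for all $y>0$. So $G$ does not vanish on any half-line $[a,+\infty[$, and (a) shows that it is positive. In particular, $G$ is bounded and bounded away from $0$ on compact subsets of $[x_0,+\infty[$.

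Let $0<\eta<\eta'<J$. We keep only $v\in[x-\eta',x-\eta]$ in \eqref{eqG} and use (a). For large $x$ this gives $G(x)\ge ce^{-x}G(x-\eta)$. By iteration, $\log G(x)\ge-x^2/(2\eta)-O(x)$. If $J$ is finite, \eqref{eqG} and (a) also give $G(x)\le Ce^{-x}G(x-J)$ for large $x$. Hence $\log G(x)\le-x^2/(2J)+O(x)$. This proves (b).

For (c), take $a:=x_0+1$ and $0\le\epsilon\le1$, and put $\tilde G:=G(\cdot+\epsilon)$. For $x>a$,
\[ \tilde G(x)=\int_{-\infty}^a\overline\mu(x-v)g(v+\epsilon)\,dv+\int_a^x\overline\mu(x-v)w(v+\epsilon)\tilde G(v)\,dv . \]
The probability density $g$ is bounded and bounded away from $0$ on $[x_0,x_0+2]$. Hence $\int_b^ag(v+\epsilon)dv\ge c\int_b^ag(v)dv$ for all $b<a$, with $c$ independent of $b$ and $\epsilon$. The function $v\mapsto\overline\mu(x-v)$ is non-decreasing, so it is a mixture of indicators of half-lines. The first integral is therefore at least $c\,G_a(x)$. In the second, $w(v+\epsilon)\ge e^{-2\epsilon}w(v)$ because $e^v\ge2d_+$.

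We thus have $\tilde G\ge c\,G_a+e^{-2\epsilon}K_a\tilde G$. Iterating and using \eqref{neumann}, we get for every integer $m$
\[ \tilde G(x)\ge c\sum_{n\le m}e^{-2\epsilon n}K_a^nG_a(x)\ge c\,e^{-2\epsilon m}\big(G(x)-2^{-m}G(a)\big). \]
Take $m=\lfloor x^3\rfloor$. By (b), $2^{-m}$ is negligible compared with $G(x)$, and (c) follows.
\end{proof}

Fix $r_0\in\,]0,1]$ with $P(R\ge r_0)>0$, and define for large $x$
\[ \Theta(x):=E\big[G(x-\log R);\ r_0\le R\le e^{x/2}\big]. \]

\begin{lemme}\label{local}
We have $-x^{-2}\log\Theta(x)\to1/(2J)$. Moreover,
\[ \PP_0(\log X_1\in\mathcal I)\asymp|\mathcal I|\,\Theta(x) \]
uniformly over large $x$ and intervals $\mathcal I\subset[x-x^{-4},x+x^{-4}]$ of length $|\mathcal I|\ge e^{-2x}$.
\end{lemme}

\begin{proof}
By Lemma \ref{lemG}(a),
\[ c\,G(x-\log r_0)\le\Theta(x)\le2G(x-\sqrt x)+C\,P(R>e^{\sqrt x}). \]
The first claim then follows from Lemma \ref{lemG}(b) and the exponential tail of $R$.

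For the second claim, $P(R>e^{x/2})$ is negligible compared with $e^{-2x}\Theta(x)$, and
\[ P\big(\log R+\log Z\in\mathcal I,\ R\le e^{x/2}\big)\asymp\int_{\mathcal I}E\big[G(v-\log R);\ R\le e^{x/2}\big]dv . \]
By Lemma \ref{lemG}(a), the part of this expectation where $R<r_0$ is at most a constant times the part where $r_0\le R\le e^{x/2}$. On the latter event, $x-\log R\in[x/2,2x]$ and $|v-x|\le x^{-4}$. So $G(v-\log R)\asymp G(x-\log R)$, by Lemma \ref{lemG}(a) and (c).
\end{proof}

\subsection{The probability of a crossing during a cycle}

From now on $\theta=\tau$ and $q(u):=P(M_0^+>u)$.

\begin{prop}\label{crossing}
For large $u$, $q(u)\asymp\Theta(\log u)\asymp\Lambda^+(u)$.
\end{prop}

\begin{proof}
The second comparison is Lemma \ref{local} with $\mathcal I=\,]\log u,\log(u+1)]$. For the first, put
\[ y:=1/u,\qquad\delta:=y^{5/4},\qquad\mathcal I_-:=[y-\delta,y[,\qquad\mathcal I_+:=[y+\delta,y+2\delta], \]
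and $\nu(\mathcal I):=E\int_0^{\theta_1}\ind_{\{Y_r\in\mathcal I\}}dr$. By \eqref{palm2}, $\nu(\mathcal I_\pm)\asymp y\,\PP_0(1/X_1\in\mathcal I_\pm)$. The images of $\mathcal I_\pm$ by $-\log$ have length of order $y^{1/4}$ and lie within $O(y^{1/4})$ of $\log u$. Lemma \ref{local} thus gives $\nu(\mathcal I_\pm)\asymp\delta\,\Theta(\log u)$. It remains to prove that, for small $y$,
\begin{equation}\label{sandwich}
\nu(\mathcal I_-)\le3\delta\,q(u)\qquad\text{and}\qquad\delta\,q(u)\le8\,\nu(\mathcal I_+).
\end{equation}

\medskip\noindent\emph{Step 1: the path starting from $z\le y$.} Let $A_r=z+\int_0^re^{\xi_v}dv$ and $Y_r=A_re^{-\xi_r}$. Removing the jumps larger than $1$ and applying Doob's inequality, we have
\begin{equation}\label{doob}
P\Big(\sup_{r\le s}|\xi_r|\ge\epsilon\Big)\le Cs/\epsilon^2\qquad\text{for }s,\epsilon\in\,]0,1].
\end{equation}
So $\mathcal G:=\{\sup_{r\le4y}|\xi_r|\le y^{1/3}\}$ has probability at least $1-Cy^{1/3}$. On $\mathcal G$,
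\[ \sup_{r\le4y}|Y_r-(z+r)|\le Cy^{4/3}=o(\delta). \]
Hence, on $\mathcal G$ and during $[0,4y]$, $Y$ spends a time at least $\delta/2$ in $\mathcal I_+$ and at most $2\delta$ in $\mathcal I_-$.

If $r<\tau$ and $Y_r<y$, then $A_r<ey$. On $\mathcal G$ we have $A_{4y}>ey$, so $Y$ does not visit $\mathcal I_-$ during $[4y,\tau[$.

Outside $\mathcal G$ we use a cruder bound. Let $\rho:=y\wedge\tau^-_{-1}$, so that $A_\rho\ge\rho/e$. While $Y<y$, $\log A$ increases at rate at least $1/y$. So the total time spent below $y$ before $\tau$ is at most
\[ \rho+y\log^+(ey/A_\rho)\le3y+y\log(y/\rho). \]
By \eqref{doob}, $E[\log(y/\rho)]=\int_0^{+\infty}P(\rho<ye^{-v})dv\le Cy$. Altogether, for small $y$ and all $z\le y$,
\begin{equation}\label{occup}
E\int_0^\tau\ind_{\{Y_r\in\mathcal I_-\}}dr\le2\delta+Cy^{4/3}+Cy^2\le3\delta .
\end{equation}

\medskip\noindent\emph{Step 2: the stationary process.} Let $\sigma:=\inf\{r\ge0,\ Y_r<y\}$. Then $q(u)=P(\sigma<\theta_1)$ and $Y_\sigma\le y$. We also have $\xi_\sigma\ge0$. Indeed, either $Y_0<y$ and $\sigma=0$, or $e^{\xi_\sigma}=A_\sigma/Y_\sigma\ge Y_0/y\ge1$. So, on $\{\sigma<\theta_1\}$, the cycle ends no later than the first time that $\xi$ exceeds $\xi_\sigma+1$. The Markov property at $\sigma$ and \eqref{occup} give the first part of \eqref{sandwich}.

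Given $\sigma<\theta_1$, the event $\mathcal G$ shifted at $\sigma$ has probability at least $1/2$. On this event $\xi$ varies by less than $1$ on $[\sigma,\sigma+4y]$, so this interval is contained in $[0,\theta_2[$. The expected time spent in $\mathcal I_+$ during the first two cycles is therefore at least $\delta q(u)/4$. By stationarity it equals $2\nu(\mathcal I_+)$. This is the second part of \eqref{sandwich}.
\end{proof}

\subsection{Proof of Theorem \ref{upper}(i) and Corollary \ref{jumps}}

By Lemma \ref{reduction} and Proposition \ref{crossing}, the theorem follows if $q$ is a test function for $(M_k^+)$. The convergent case is given by stationarity and the Borel--Cantelli lemma. Assume that $\sum q(u_k)=+\infty$ and put $\mathcal E_k:=\{M_k^+>u_{|k|}\}$.

Let $\overline a\le+\infty$ be the essential supremum of $Y_0$. We first check that
\begin{equation}\label{noatom}
P(Y_0\le a)>0\ \text{ for all }a>0,\qquad\text{and}\qquad P(Y_0=\overline a)=0 .
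\end{equation}
During the cycle $0$ we have $Y\ge Y_0/e$. So $P(Y_0<e/u)\ge q(u)$, which is positive by Proposition \ref{crossing}. This is the first claim. For the second, suppose that $\overline a$ is finite. Since $Y_{\theta_1}=e^{-\Delta_0}(Y_0+B_0)$ has the law of $Y_0$, we have $e^{-\Delta_0}(\overline a+B_0)\le\overline a$ almost surely. It follows that
\[ P(Y_0=\overline a)=P(Y_0=\overline a)\,P\big(e^{-\Delta_0}(\overline a+B_0)=\overline a\big). \]
An atom at $\overline a$ would force the last factor to be $1$. The series \eqref{series} would then telescope to $\overline a$, which contradicts the first claim.

Fix $0<a<\overline a$. Let $\sigma_a$ be the first index at which the Markov chain $(Y_{\theta_k})_{k\ge0}$, started from $0$, exceeds $a$. This chain converges in law to $Y_0$, so for some $n$ it exceeds $a$ at step $n$ with positive probability. By monotonicity in \eqref{flow}, the same holds uniformly over all starting points. Hence $E[\sigma_a]<+\infty$.

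Let $j\le l$. The conditional probability of $\mathcal E_l$ given $Y_{\theta_j}=z$ is non-increasing in $z$. For $z\ge a$ it is therefore at most
\[ P(\mathcal E_l\,|\,Y_{\theta_j}\le a)\le P(\mathcal E_l)/P(Y_0\le a). \]
Now let $k<l$, and apply the Markov property at the first index $j\ge k+1$ such that $Y_{\theta_j}>a$. By monotonicity, given the cycles up to $k$, the variable $j-k-1$ is stochastically smaller than $\sigma_a$. So
\[ P(\mathcal E_k\cap\mathcal E_l)\le P(\mathcal E_k)\Big(P(\sigma_a>l-k-1)+\frac{P(\mathcal E_l)}{P(Y_0\le a)}\Big). \]
Sum over $k$ and $l$ in $\{1,\dots,n\}$, or in $\{-n,\dots,-1\}$, and put $s_n:=\sum_{k\le n}q(u_k)$. We obtain
\[ \sum_{k,l}P(\mathcal E_k\cap\mathcal E_l)\le(1+2E[\sigma_a])\,s_n+\frac{s_n^2}{P(Y_0\le a)} . \]
By the Kochen--Stone lemma \cite{KS}, in each direction the $\mathcal E_k$ occur infinitely often with probability at least $P(Y_0\le a)$. By \eqref{noatom}, this bound tends to $1$ as $a$ increases to $\overline a$. Theorem \ref{upper}(i) is proved.

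Finally, take $h(s)=\exp(b\sqrt{\log s})$ for large $s$, where $b>0$. Lemma \ref{local} and Proposition \ref{crossing} give $\Lambda^+(h(s))=s^{-b^2/(2J)+o(1)}$. The integral converges if $b^2>2J$ and diverges if $b^2<2J$. This proves Corollary \ref{jumps}. \qed

\end{document}
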